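\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Many flows in a large network:\\ Size-independent queues and linear delay under back-pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the back-pressure (MaxWeight) algorithm in an arbitrary network, where many flows with fixed routes compete for service. For one flow on a line, Stolyar proved that below load $1/4$ the queues are bounded uniformly in the length of the line. We show that such a subcritical phase exists in general. Suppose each queue conflicts with at most $\Delta$ others, and the input rates are below a threshold depending only on $\Delta$. Then, under any tie-breaking rule, every queue has an exponential tail with constants independent of the network, and the mean delay of each flow is linear in its own hop count.

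Without interference, and with ties shared equally, the threshold is an absolute fraction of a flow's share of a link. If ties are shared in proportion to the flow rates, the mean queue met by an arriving customer is uniformly bounded over all networks with link loads at most $\rho<1/5$; this constant cannot be raised above $1/4$. With interference, no threshold on the load alone is possible.
\end{abstract}

\noindent
{\em Abbreviated Title:} Back-pressure in large networks

\section{Introduction}

This paper deals with a network that carries many flows. Each flow is a Poisson stream of customers passing through a fixed series of queues, with exponential service times. Queues compete because they use the same link or interfering links. The competition is resolved by the {\em back-pressure} (BP) algorithm: the weight of a queue is its length minus the length of the next queue on the route, and a feasible set of positive-weight queues with the largest total weight is served. We ask whether there is a range of loads, not shrinking as the network grows, in which queue lengths are bounded independently of the network size.

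The BP algorithm is due to Tassiulas and Ephremides \cite{TE}. It is stable in the interior of the capacity region and does not need to know the input rates (see also \cite{DL}). Its best known weakness is that queues tend to increase from the destination towards the source, so that a route of $N$ hops holds order $N^2$ customers. The general bound of Bui, Srikant and Stolyar \cite[Theorem 3]{BSS}, proved in slotted time, reflects this. At a fixed margin from capacity, the mean backlog of a flow of rate $\lambda_f$ is $O(|F|N_{\max}^2/\lambda_f)$, where $|F|$ is the number of flows and $N_{\max}$ is the longest route length.

Stolyar \cite{St} discovered that for a single flow on a line of unit-rate servers such growth is not inevitable. Below load $1/4$ the queues have exponential tails uniformly in $N$, while above $1/4$ they tend to infinity with $N$. His proof rests on monotonicity and a comparison with the totally asymmetric simple exclusion process (TASEP). Once flows compete, monotonicity is lost. A backlog of one flow can take service away from other flows at every link it covers, and these flows then build backlogs of their own. The number of flows reachable in this way may grow exponentially with the distance.

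We show that the subcritical phase is nevertheless a general property of BP. It exists in every network of bounded conflict degree, whatever its geometry, its route lengths and the tie-breaking rule (Theorem~\ref{th-1}). In this phase every queue has an exponential tail, and flow $f$ with $N_f$ hops has mean backlog $O(\lambda_fN_f)$, which is the best possible order. Without interference, the degree restriction can be replaced by a condition on the load: for each individual queue when the flows have comparable rates (Theorem~\ref{th-2}), and on average over customers, with the explicit threshold $1/5$, for arbitrary flow and link rates (Theorem~\ref{th-3}). With interference this is impossible (Proposition~\ref{prop-star}).

The reason is a balance in the quadratic Lyapunov function. A backlog of height $h$ feeds this function at rate $\lambda h$. It can persist only if it is denied service at each of its $h$ levels, and the services that take precedence drain the function at a rate of order $h$. So, for small $\lambda$, the causes of a long queue multiply geometrically when traced backwards in time, until they end in an atypical fluctuation of the input or of the service clocks. The geometric growth lets us locate this fluctuation with a description short enough for a union bound, even in a network of exponential growth.

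Size-independent bounds are known for single-hop traffic \cite{Ne}, and for BP with routes of bounded length on graphs of polynomial growth \cite{Ka}. Other algorithms have been designed to improve the dependence of delay on the hop count \cite{JS,BSS,HLW,BDW}. For BP itself with long routes, the only size-independent bound we know is that of \cite{St}. Our backward tracing is a relative of the delay sequence arguments of packet routing \cite{LMRR,SV}, and the decomposition by scales in Lemma~\ref{lem-tree} follows an idea from greedy lattice animals \cite{CGGK}. The TASEP comparison in Section~\ref{sec-fifth} builds on the one in \cite{St}.

Section~\ref{sec-model} defines the model and states the results. Sections~\ref{sec-basic} and \ref{sec-trees} contain the pathwise arguments and the union bound. The subcritical results are proved in Sections~\ref{sec-int}--\ref{sec-fifth}, and the supercritical example is in Section~\ref{sec-super}. Section~\ref{sec-rem} has remarks on routing and on what is left open.

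\section{Formal Model and Main Results}
\label{sec-model}

There is a finite set $F$ of flows, with independent Poisson inputs of rates $\lambda_f>0$. Customers of flow $f$ pass through queues $(f,1),\ldots,(f,N_f)$ in first-come-first-serve order and then leave. The length of queue $(f,n)$ is $Q_{f,n}(t)$, with $Q_{f,N_f+1}\equiv0$. The {\em differential} of queue $v=(f,n)$ is
$$
D_v=Q_{f,n}-Q_{f,n+1}.
$$
A policy gives each queue $v$ a service rate $s_v(t)$, which may depend on the past. A {\em service} at $v$, that is, a transfer of one customer to the next queue, occurs with this intensity. All our policies have $s_v=0$ unless $D_v\ge1$. The differential of a service is the value of $D_v$ just before it. The system is empty at time $0$.

Let $T_f(t)$ be the end-to-end delay of a customer of flow $f$ who arrives at time $t$. Formally, this customer is inserted as an additional arrival. The Palm formula for the Poisson input gives
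\begin{equation}\label{eq-palm}
\E\sum_nQ_{f,n}(t)=\lambda_f\int_0^t\pr\{T_f(s)>t-s\}\,ds .
\end{equation}

\medskip\noindent
{\bf Networks with interference.} A {\em conflict graph} on the set of queues is given, with degrees at most $\Delta\ge1$. Let $\Gamma(v)$ consist of $v$ and its neighbors. The BP algorithm serves, at unit rates, an independent set of queues with positive differentials that maximizes $\sum D_v$. Ties are resolved arbitrarily, possibly by time-sharing. For example, if each link carries at most $M$ queues and interferes with at most $d$ other links, we can take $\Delta=M(d+1)$.

If a queue $v$ with $D_v\ge1$ is left out of an optimal set, its neighbors in that set have total differential at least $D_v$. Hence BP satisfies
\begin{equation}\label{eq-greedy}
0\le s_v\le 1,\qquad\qquad \sum_{u\in\Gamma(v):\ D_u\ge D_v/\Delta}s_u\ \ge\ 1\quad\mbox{whenever } D_v\ge1 .
\end{equation}
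This is all we use. It also holds for the greedy approximation to BP, which adds queues to the schedule in decreasing order of differential.

\begin{thm}\label{th-1}
For each $\Delta$ there are positive constants $\lambda_0,C,c$, depending only on $\Delta$, with the following property. In any network with conflict degrees at most $\Delta$ and all $\lambda_f\le\lambda_0$, under any policy satisfying \eqref{eq-greedy}, for all $f$, $n$ and $t$:\\
(i) $\pr\{Q_{f,n}(t)>r\}\le Ce^{-cr}$ for all $r\ge0$;\\
(ii) $\pr\{T_f(t)>d\}\le Ce^{-c\sqrt d}$ for $d\ge CN_f$, and $\E\sum_nQ_{f,n}(t)\le C\lambda_fN_f$.
\end{thm}

If the service rates are functions of the current state, then $Q(\cdot)$ is a Markov chain, irreducible on the states reachable from the empty one. By (i) it is positive recurrent, and the bounds on queue lengths hold for the stationary state $Q(\infty)$. By Little's law, the stationary mean delay of flow $f$ is at most $CN_f$.

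\medskip\noindent
{\bf Networks without interference.} Here the queues are partitioned into {\em links}, and link $\ell$ has capacity $\mu_\ell$. Let $W_\ell=\max_{v\in\ell}D_v^+$. When $W_\ell\ge1$, the queues of $\ell$ with $D_v=W_\ell$ are its {\em leaders}, and BP divides the capacity among them. Under {\em equal sharing} it is divided equally. Under {\em proportional sharing} it is divided in proportion to the rates of the leaders' flows. The load is
$$
\rho=\max_\ell\frac{\Lambda_\ell}{\mu_\ell},\qquad \Lambda_\ell=\sum_{(f,n)\in\ell}\lambda_f .
$$
The model of \cite{St} is the case of one flow, with each queue on its own unit link.

\begin{thm}\label{th-2}
There are absolute positive constants $\rho_0,C,c$ with the following property. Suppose all links have unit capacity and at most $M$ queues, sharing is equal, and all $\lambda_f\le\rho_0/M$. Then for all $f$, $n$ and $t$:\\
(i) $\pr\{Q_{f,n}(t)>r\}\le Ce^{-cr}$ for all $r\ge0$;\\
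(ii) $\pr\{T_f(t)>Md\}\le Ce^{-c\sqrt d}$ for $d\ge CN_f$, and $\E\sum_nQ_{f,n}(t)\le CM\lambda_fN_f$.
\end{thm}

In particular, for flows of equal rate the condition is simply $\rho\le\rho_0$, however many flows share a link. The next result allows arbitrary rates and has explicit constants.

\begin{thm}\label{th-3}
Under proportional sharing, in any network with $\rho<1/5$,
$$
\frac{\sum_f\lambda_f\,\E Q_{f,1}(\infty)}{\sum_f\lambda_f}\ \le\ \frac{1+4\rho}{1-5\rho}.
$$
\end{thm}

The left side is the mean length of the queue that a typical customer joins on arrival. By \eqref{eq-mono} below, no other queue of that flow exceeds it by more than one. By \cite[Theorem 1(ii)]{St}, no uniform bound is possible for $\rho>1/4$. So the critical load for the class of all such networks lies in $[1/5,1/4]$.

With interference, the threshold must depend on $\Delta$. Consider a flow $0$ with $N$ hops. Each of its queues conflicts with $\Delta$ single-hop flows, different ones for different hops, and there are no other conflicts. All flows have rate $\lambda$. The capacity condition is $2\lambda<1$, so the load is $2\lambda$ for all $N$ and $\Delta$.

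\begin{prop}\label{prop-star}
Suppose $\lambda<1/2$ and $(1+\lambda\Delta)(1-\lambda)^{\Delta-1}\le\lambda/2$. Then in this network, under BP with any state-dependent tie-breaking rule,
$$
\E Q_{0,1}(\infty)\ge\lambda N/2,\qquad \E\sum_nQ_{0,n}(\infty)\ge\lambda N^2/4 .
$$
\end{prop}

The hypothesis holds for any fixed $\lambda\in(0,1/2)$ and large $\Delta$. It also shows that in Theorem~\ref{th-1} necessarily $\lambda_0\le2(\log\Delta)/\Delta$ for large $\Delta$.

\section{Basic Properties of a Flow under Back-pressure}
\label{sec-basic}

This section is pathwise. When one flow is considered, we omit the index $f$. As observed in \cite{St}, the inequalities
\begin{equation}\label{eq-mono}
Q_n+1\ge Q_{n'},\qquad n<n',
\end{equation}
are preserved by arrivals and by services with positive differential. So they always hold.

For a {\em level} $j\ge1$ let $U_j=\sum_n(Q_n-j)^+$. An arrival increases $U_j$ by one if it finds $Q_1\ge j$, and otherwise does not change it. A service at hop $n$ decreases $U_j$ by one if $Q_{n+1}<j<Q_n$ just before it, and otherwise does not change it. In the first case we say that the service makes a {\em fall} of level $j$. Thus a service with differential $D$ makes $D-1$ falls.

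\medskip\noindent
{\bf Sites.} Fix a time $t$ and a length $L>0$, and put $Q\equiv0$ at negative times. {\em Slot} $k=0,1,\ldots$ is the interval $(t-(k+1)L,\,t-kL]$. A {\em site} is a pair $(v,k)$ of a queue and a slot. It is {\em starved} if $D_v\ge1$ throughout the slot but $v$ has no service in it. In Sections~\ref{sec-int} and \ref{sec-equal} we will classify the sites as {\em good} or {\em bad} so that the following holds, with a constant $\kappa\ge1$.

\begin{itemize}
\item[(S)] Each good starved site $(v,k)$ has a {\em substitute}. This is a service in slot $k$, at a queue of $\Gamma(v)\setminus\{v\}$, which makes at least $d/\kappa$ falls, where $d$ is the minimum of $D_v$ over the slot. Different sites have different substitutes.
\end{itemize}
We assume (S) in this section and the next.

\medskip\noindent
{\bf Trails.} Fix a flow and a level $j$. A {\em trail} starts at some hop at a time $t''\le t$, and is traced backwards in time. It stays at this hop through the rest of the slot containing $t''$, called its {\em initial} slot. On entering any further slot, at hop $n$ say, it proceeds as follows.
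\begin{itemize}
\item If $Q_n<j$ at some moment of the slot, it moves to $n-1$ at such a moment.
\item Otherwise, if $Q_{n+1}\ge j$ at some moment of the slot, it moves to $n+1$ at such a moment.
\item Otherwise $Q_n\ge j>Q_{n+1}$ throughout the slot, and it stays at $n$.
\end{itemize}
There is at most one move per slot, and its moment is chosen by a fixed rule. The trail ends at the time $t'$ when it reaches hop $0$. This must happen, because $Q\equiv0$ at negative times. We call $(t',t'']$ the {\em interval} of the trail. The trail has one site in each of its slots, given by the hop at which it enters (or starts in) that slot.

Let $\tau$ be the number of slots of the trail, and $a$ the number of arrivals of the flow in its interval. Among the non-initial slots, let $b$ count those in which it stays at a bad starved site, and $\sigma$ those in which it stays at a good starved site. In each of the remaining $g$ non-initial slots, it either moves or stays at a queue that has a service. Thus
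$$
\tau=1+g+b+\sigma .
$$
Put $X_n=\sum_{i\le n}(Q_i-j+\frac12)$, with $X_0=0$.

\begin{lem}\label{lem-trail}
Suppose a trail of level $j$ starts at hop $n$. Let $x$ be the number of services at this hop in the initial slot, up to and including time $t''$. Then
\begin{equation}\label{eq-gain}
a\ge X_n(t'')+x+g/2 ,
\end{equation}
and the flow has at most $a$ falls of level $j$ in $(t',t'']$. If $Q_i(t'')\ge j$ for all $i\le n$, then $x\le a$, $\tau\le2a+b+\sigma$, and some arrival in $(t',t'']$ raises $Q_1$ from $j-1$ to $j$.
\end{lem}

\begin{proof}
Follow the value of $X$ along the trail. At a fixed hop $i\ge1$, it changes only at arrivals and at services at hop $i$. Read backwards in time, an arrival contributes $-1$ and a service $+1$. A move to $i-1$ contributes $j-\frac12-Q_i\ge\frac12$, and a move to $i+1$ contributes $Q_{i+1}-j+\frac12\ge\frac12$. The final value is $X_0=0$. This gives \eqref{eq-gain}.

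The last move is made because $Q_1(t')<j$. So $U_j(t')=0$ by \eqref{eq-mono}, and the falls of level $j$ in $(t',t'']$ cannot outnumber the arrivals. Under the last hypothesis $X_n(t'')\ge\frac12$, whence $x\le a$ and $1+g\le2a$; also $Q_1(t')<j\le Q_1(t'')$.
\end{proof}

A {\em family} is a finite nonempty set of trails, possibly of different flows, such that:
\begin{itemize}
\item[(F1)] each trail has $\tau\le4a+2b+2\sigma$, and its interval contains an arrival that raises $Q_1$ from $j-1$ to $j$, where $j$ is its level;
\item[(F2)] trails with the same flow and level have disjoint intervals.
\end{itemize}
We write $\tau(\cA),a(\cA),b(\cA),\sigma(\cA)$ for sums over the trails of a family $\cA$. Note that if two trails have disjoint intervals, no slot is non-initial for both.

\begin{lem}\label{lem-next}
If $\cA$ is a family with $\sigma(\cA)>0$, there is a family $\cA'$ with
$$
a(\cA')\ge\sigma(\cA)/\kappa .
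$$
Each trail of $\cA'$ has $x\le a$, and starts at the queue and time of the substitute of a site counted in $\sigma(\cA)$.
\end{lem}

\begin{proof}
Suppose a site $((f,n),k)$ is counted in $\sigma(\cA)$ by $d$ trails. By (F2) their levels are distinct, and all lie in $(Q_{f,n+1},Q_{f,n}]$ throughout the slot. So the substitute of this site makes at least $d/\kappa$ falls. Mark all falls made by the substitutes of the sites counted in $\sigma(\cA)$. There are at least $\sigma(\cA)/\kappa$ of them.

For each flow and level $j$, start a trail of level $j$ at the queue and time of the latest marked fall of this flow and level. If the trail ends at $t'$, repeat with the latest such fall at or before $t'$, and so on. The intervals are disjoint and cover all these falls. Let $\cA'$ consist of all the trails obtained. By Lemma~\ref{lem-trail}, $a(\cA')$ is at least the number of marked falls.

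Just before a fall of level $j$ at hop $n$ we have $Q_n\ge j+1$. By \eqref{eq-mono}, just after it $Q_i\ge j$ for all $i\le n$. So Lemma~\ref{lem-trail} gives (F1) and $x\le a$.
\end{proof}

\section{Witness Trees}
\label{sec-trees}

We define two kinds of directed {\em steps} between sites. Each step has an integer size $x\ge1$ and a {\em cost} $1+\log x$.
\begin{itemize}
\item A {\em route step} of size $x$ goes from $((f,n),k)$ to $((f,n'),k+x)$, where $|n'-n|\le x$.
\item A {\em cross step} of size $x$ goes from $(v,k)$ to $(u,k)$, where $u\in\Gamma(v)\setminus\{v\}$. It is {\em realized} if the $x$-th service at $u$ in slot $k$ is the substitute of $(v,k)$.
\end{itemize}
A {\em tree} is a finite rooted tree whose vertices are distinct sites and whose edges are steps directed away from the root. Its cost is the total cost of its steps. It is realized if all its cross steps are.

For a finite set $B$ of sites, let $\alpha(B)$ be the number of arrivals of flow $f$ in slot $k$, summed over the distinct pairs $(f,k)$ that occur in $B$. The {\em noise} of $B$, or of a tree with vertex set $B$, is
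$$
\nu(B)=\alpha(B)+\#\{\mbox{bad sites in }B\}.
$$
Put $\delta=1/(8\kappa)$. The next lemma is the main step of the paper.

\begin{lem}\label{lem-tree}
There is a constant $K$, depending only on $\kappa$, with the following property. Let $\cA_0$ be a family whose trails all start at queue $v_0$ at time $t$. Then for some integer
$$
y\ge\tfrac1{64}\sqrt{\max\{a(\cA_0),\,\delta\tau(\cA_0)\}}
$$
there is a realized tree, rooted at $(v_0,0)$, with cost at most $Ky$ and noise at least $y$.
\end{lem}

\begin{proof}
{\em Step 1: generations.} Write $\tau_i=\tau(\cA_i)$, and similarly $a_i,b_i,\sigma_i$. Call $\cA_i$ {\em quiet} if $a_i+b_i\le\delta\tau_i$. In that case (F1) gives
$$
\sigma_i\ge\tau_i/2-2a_i-b_i\ge\tau_i/4,
$$
and Lemma~\ref{lem-next} provides a family $\cA_{i+1}$ with $a_{i+1}\ge2\delta\tau_i$. If $\cA_{i+1}$ is also quiet, then $\tau_{i+1}\ge2\tau_i$. This cannot continue forever, since each $\cA_i$, $i\ge1$, is a subset of the finite set of trails started at falls in $(0,t]$.

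Let $\cA_J$ be the first family that is not quiet, and let $T=a_J+b_J$. Then $\delta\tau_J<T$, and $2\delta\tau_{J-1}\le T$ if $J\ge1$. Therefore
\begin{equation}\label{eq-geom}
\max\{\tau_i,a_i\}\le S_i:=2^{i-J}T/\delta,\qquad 0\le i\le J,
\end{equation}
and $T\ge\max\{a_0,\delta\tau_0\}$.

\medskip
{\em Step 2: choice of a scale.} For a trail write $w=a+b$. Call a trail of $\cA_J$ {\em heavy} if $w\ge\delta\tau/2$. The other trails have total $w$ less than $T/2$, so the heavy ones have total $w$ greater than $T/2$. Sort the heavy trails into classes $h=1,2,4,\ldots$ according to $h\le w<2h$. A trail of class $h$ has $\tau<4h/\delta$.

We claim that, for some $h$, we can select $m\ge1$ trails of class $h$ so that those of the same flow have disjoint intervals, and
\begin{equation}\label{eq-select}
mh\ge\sqrt T/64,\qquad T\le64mh^3 .
\end{equation}
If some class $h>\sqrt T$ is nonempty, select a single trail from it. Otherwise, note that $\sum(1/h+h/\sqrt T)\le4$, where the sum is over powers of two $1\le h\le\sqrt T$. So some class $h$ has total $w$ at least $(T/8)(1/h+h/\sqrt T)$. The number of its trails is at least this quantity divided by $2h$.

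Consider the trails of this class that belong to one flow and whose intervals contain a given moment. Their levels are distinct by (F2), so the arrivals assigned to them by (F1) are distinct. The union of their intervals is covered by two of them, and so contains fewer than $4h$ arrivals. Hence there are fewer than $4h$ such trails. It follows that, for each flow, the class can be split into $4h$ groups, each with disjoint intervals. Taking the largest group for each flow, we select
$$
m\ge\frac T{64}\Big(\frac1{h^3}+\frac1{h\sqrt T}\Big)
$$
trails. This proves \eqref{eq-select}.

Put $y=mh$. No arrival and no bad site is counted by two selected trails. So the set of their sites has noise at least $y$.

\medskip
{\em Step 3: connection to the root.} Each trail of $\cA_{i+1}$ starts at the substitute of a site of some trail of $\cA_i$. Fix such a trail, its {\em parent}, and call that site the attachment site. A realized cross step leads from the attachment site to the first site of the child. By Lemma~\ref{lem-next}, its size is at most the child's $a$.

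Let $\cP_J$ be the set of selected trails, and $\cP_i$ the set of parents of the trails in $\cP_{i+1}$. Each $\cP_i$ has at most $m$ elements. Take the following steps.
\begin{itemize}
\item[(a)] For $1\le i\le J$, the cross steps into the trails of $\cP_i$. There are at most $m$, of total size at most $a_i$.
\item[(b)] For $0\le i<J$, along each trail of $\cP_i$, the route steps that lead from its first site through the attachment sites of its children in $\cP_{i+1}$, in order. These are legitimate steps, since a trail moves at most one hop per slot. There are at most $m$, of total size at most $\tau_i$.
\item[(c)] Along each trail of $\cP_J$, all its route steps of size one. They cost less than $4mh/\delta$ in total.
\end{itemize}
Every site used is reachable from $(v_0,0)$. So a subset of these steps forms a realized tree containing all sites of the selected trails, and its noise is at least $y$.

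It remains to bound the cost of (a) and (b). A group of at most $m$ steps, of total size at most $S$, costs at most
$$
\min\{S,\ m+m\log(1+S/m)\},
$$
by $1+\log x\le x$ and by concavity. We apply this with $S=S_i$, using \eqref{eq-geom}. The indices with $S_i\le m$ contribute at most $2m$ to each of (a) and (b). By \eqref{eq-select}, $S_J/m\le z:=64h^3/\delta$, so there are at most $1+\log_2z$ other indices. Thus (a) and (b) together cost at most
$$
4m+2m(1+\log_2z)\big(1+\log(1+z)\big).
$$
This is at most $mh$ times a constant depending only on $\delta$.
\end{proof}

We now turn the lemma into probability bounds.

\begin{prop}\label{prop-union}
Suppose (S) holds and $|\Gamma(v)|\le\Delta+1$ for all $v$. Let $\beta>0$ and $\gamma\ge4$ satisfy $e^{-\gamma}(4+2\beta\Delta)\le1/3$, and put $\theta=(\gamma+1)K+1$. Suppose that for every $t$ and every tree, with vertex set $B$ and $p$ cross steps,
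\begin{equation}\label{eq-moment}
\E\big[\one\{\mbox{the tree is realized}\}\,e^{\theta\nu(B)}\big]\le C_0\,\beta^pe^{|B|},
\end{equation}
both in the original system and with one arrival inserted at any deterministic time. Then, for integers $r\ge1$ and for $d\ge2LN_f$,
$$
\pr\{Q_{f,1}(t)\ge r\}\le9C_0e^{-r/91},\qquad
\pr\{T_f(t)>d\}\le9C_0\exp\big(-\tfrac1{64}\sqrt{\delta d/L}\,\big).
$$
\end{prop}

\begin{proof}
Give a route step weight $e^{-\gamma\cdot\mathrm{cost}}$, a cross step weight $\beta e^{-\gamma\cdot\mathrm{cost}}$, and a tree the product of the weights of its steps. The steps out of any site have total weight at most
$$
e^{-\gamma}\sum_{x\ge1}(2x+1+\beta\Delta)x^{-4}\le e^{-\gamma}(4+2\beta\Delta)\le1/3 .
$$
Let $z_i$ be the supremum, over roots, of the total weight of the trees of depth at most $i$. Then $z_0=1$ and $z_{i+1}\le\exp(z_i/3)$, so $z_i\le2$ for all $i$.

A tree of cost at most $Ky$ has $|B|\le Ky+1$. By \eqref{eq-moment} and Markov's inequality, the probability that some tree with a given root is realized, has cost at most $Ky$ and has noise at least $y$, is at most
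$$
C_0e^{Ky+1-\theta y}\sum_{\mathrm{trees}}\beta^pe^{\gamma(Ky-\mathrm{cost})}\le2eC_0e^{-y}.
$$
The sum of these bounds over integers $y\ge y_0$ is at most $9C_0e^{-y_0}$. It remains to exhibit families $\cA_0$ for Lemma~\ref{lem-tree}.

If $Q_{f,1}(t)\ge r$, start trails of levels $j=1,\ldots,r$ at hop $1$ at time $t$. By Lemma~\ref{lem-trail} they form a family, and the trail of level $j$ has $a\ge r-j+\frac12$. So $a(\cA_0)\ge r^2/2$, and the first bound follows because $64\sqrt2<91$.

For the second bound, suppose a customer inserted at time $t-d$ is still present at time $t$. Let $H\ge1$ be the number of customers of the flow present at time $t$. Start a trail of level $1$ at hop $N=N_f$ at time $t$. Here $X_N(t)=H-N/2$, and $g\ge N$ because the trail must reach hop $0$. So \eqref{eq-gain} gives $a\ge H$.

The customers present at time $t$ are the last $H$ to have arrived. Hence they all arrived after $t'$, and $\tau>d/L\ge2N$. Also by \eqref{eq-gain}, $g\le2a+N-2$. So $\tau\le N+2a+b+\sigma$, and therefore $\tau\le4a+2b+2\sigma$. The first arrival after $t'$ raises $Q_1$ from $0$ to $1$. Thus this single trail is a family, with $\tau(\cA_0)>d/L$.
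\end{proof}

By \eqref{eq-mono}, the first bound extends to all queues of the flow. By \eqref{eq-palm}, the second gives $\E\sum_nQ_{f,n}(t)\le C L\lambda_fN_f$, with $C$ depending only on $C_0$ and $\kappa$. So to prove Theorems~\ref{th-1} and \ref{th-2} it remains to verify (S) and \eqref{eq-moment}. For Theorem~\ref{th-1} the constants may depend on $\Delta$. For Theorem~\ref{th-2} we need absolute constants, with $L$ an absolute multiple of $M$.

\section{Subcritical case: bounded interference}
\label{sec-int}

We use the following construction of the process. Each queue $v$ has a {\em shared} Poisson clock of rate $1/(\Delta+1)$ and a {\em private} one of rate $1$. When the shared clock of $v$ rings and $D_v\ge1$, a service is performed at a queue $u\in\Gamma(v)$ with $D_u\ge D_v/\Delta$, chosen with probability proportional to $s_u$. By \eqref{eq-greedy} this probability is at most $s_u$. At most $\Delta+1$ shared clocks can serve $u$, so together they serve it at rate at most $s_u$. The rest of the rate $s_u$ is supplied by thinning the private clock of $u$.

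The input process of flow $f$ is regarded as a third clock attached to $(f,1)$. All clocks are independent and defined on the whole time axis; rings before time $0$ have no effect.

Distances between queues will be measured in the graph that joins conflicting queues and also consecutive queues of a route. Its degrees are at most $\Delta+2$. Put $R=2(\Delta+1)^3+1$. A unit time interval is a {\em flush} for $v$ if the shared clock of $v$ rings exactly $R$ times in it, and no other clock attached to a queue within distance $3$ of $v$ rings. Take $L$ to be an integer and split each slot into $L$ unit intervals. Call $(v,k)$ good if one of the intervals of slot $k$ is a flush for $v$.

\begin{lem}\label{lem-flush}
Property (S) holds with $\kappa=2\Delta$.
\end{lem}

\begin{proof}
Let $(v,k)$ be good and starved, with $D_v\ge d\ge1$ throughout the slot, and consider a flush in this slot. Its $R$ rings produce services in $\Gamma(v)\setminus\{v\}$, each with differential at least $d/\Delta$. During the flush there are no other services or arrivals within distance $2$ of $v$.

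Suppose all $R$ services have differential $1$. Take a maximal string of consecutive queues of one route contained in $\Gamma(v)$, and number them $1,\ldots,q$. Let $c_i$ be the number of services at the $i$-th one during the flush, with $c_0=c_{q+1}=0$. A service at $i$ lowers $D_i$ by $2$, or by $1$ if $i$ is the last queue of its route. A service at an adjacent queue of the route raises $D_i$ by $1$. Comparing $D_i$ just before the first and the last service at $i$, we get
$$
2(c_i-1)\le c_{i-1}+c_{i+1},
$$
or $c_i-1\le c_{i-1}$ for the last queue of a route. (These are trivial if $c_i=0$.) Hence $c_q-c_{q-1}\le2$, and $c_i-c_{i-1}\le c_{i+1}-c_i+2$ for $i<q$. It follows that $c_i\le2q^2\le2(\Delta+1)^2$. The total number of services is then less than $R$, a contradiction.

So one of the services has differential $D\ge\max\{2,d/\Delta\}$, and makes $D-1\ge d/(2\Delta)$ falls. Take the first such service, in the first flush of the slot, as the substitute. It is triggered by the shared clock of $v$ in slot $k$, so different sites have different substitutes.
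\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Take $\beta=1$. Then $\kappa,K,\gamma,\theta$ can be fixed depending only on $\Delta$. Color the queues with $\chi=\chi(\Delta)$ colors so that queues of the same color are at distance greater than $6$. Sites whose queues have the same color are then good or bad independently. Put $\varepsilon=e^{-2\theta\chi}$.

When all $\lambda_f\le1$, the probability that a unit interval is a flush is bounded below in terms of $\Delta$. So we can choose $L=L(\Delta)$ such that each site is bad with probability at most $\varepsilon$. Put $\lambda_0=\varepsilon/L$.

Let $\eta(B)$ be the number of bad sites in $B$. H\"older's inequality over the colors gives
$$
\E e^{2\theta\eta(B)}\le(1+\varepsilon e^{2\theta\chi})^{|B|}\le e^{|B|}.
$$
The variable $\alpha(B)$ is Poisson with mean at most $\varepsilon|B|$, so $\E e^{2\theta\alpha(B)}\le e^{|B|}$. By the Cauchy--Schwarz inequality, $\E e^{\theta\nu(B)}\le e^{|B|}$. An inserted arrival adds at most $1$ to $\alpha(B)$, and can turn at most $(\Delta+3)^3$ sites from good to bad. So \eqref{eq-moment} holds with $C_0=C_0(\Delta)$, and Proposition~\ref{prop-union} applies.
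\end{proof}

\section{Subcritical case: equal sharing}
\label{sec-equal}

Now let $\Gamma(v)$ be the link containing $v$, and $\Delta=M-1$. A cross step has up to $M-1$ possible destinations. To get absolute constants, we show that each is realized with probability of order $1/M$.

\begin{proof}[Proof of Theorem~\ref{th-2}]
Give each link a unit rate Poisson clock, running on the whole time axis, and $M$ tickets. Each queue of the link owns one ticket, and the remaining tickets are blank. At each ring a ticket is drawn uniformly. If its owner is a leader, the owner is served. Otherwise a uniformly chosen leader, if there is one, is served. When there are $q$ leaders, each is served with probability $1/M+(1-q/M)/q=1/q$, as required.

Call $(v,k)$ good if the ticket of $v$ is drawn in slot $k$. If this site is also starved, then at the first such draw $v$ is not a leader. So another queue of the link is served, with differential at least $D_v+1$. Taking this service as the substitute gives (S) with $\kappa=1$. With $\beta=2/M$ and $\gamma=4$, the numbers $K$ and $\theta$ are absolute.

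Fix a tree with vertex set $B$ and $p$ cross steps, and fix $B'\subset B$. We claim that
\begin{multline}\label{eq-super}
\E\big[\one\{\mbox{the tree is realized and all sites of $B'$ are bad}\}\,e^{\theta\alpha(B)}\big]\\
\le(2/M)^p\exp\Big(-\frac{|B'|L}{2M}+(e^\theta-1)\E\alpha(B)\Big).
\end{multline}
Say that a cross step of the tree, of size $x$ from $(v,k)$ to $(u,k)$, is {\em pending} at a moment of slot $k$ if $u$ has had exactly $x-1$ services so far in this slot. At most one step of the tree enters each site, so each queue $u$ has at most one pending step.

Define a process $\Psi$, running forwards in time from the beginning of the earliest slot occurring in $B$. It starts at $1$ and is multiplied by the following factors:
\begin{itemize}
\item at a service of $u$ with a pending step from $(v,k)$, by $M/2$ if the ticket of $v$ was drawn, and by $0$ otherwise;
\item at a draw of the ticket of $v$ in slot $k$, where $(v,k)\in B'$, by $0$;
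\item at each arrival counted in $\alpha(B)$, by $e^\theta$.
\end{itemize}
Consider a ring of link $\ell$ in slot $k$. Let $q_1$ be the conditional probability, given the past, that a queue with a pending step is served. Let $q_2=|B'\cap(\ell\times\{k\})|/M$. The probability that a leader $u$ is served on the ticket of a specified other queue is at most $1/M$ times the probability that $u$ is served. Hence the expected factor at this ring is at most
$$
1-\max\{q_1,q_2\}+q_1/2\ \le\ 1-q_2/2 .
$$
Therefore $\Psi$ becomes a nonnegative supermartingale after multiplication by the deterministic function
$$
\exp\Big(\tfrac12\int\sum_\ell q_2\;-\;(e^\theta-1)\,\E[\mbox{number of counted arrivals so far}]\Big).
$$
At time $t$ the integral equals $|B'|L/M$, and on the event in \eqref{eq-super} we have $\Psi(t)=(M/2)^pe^{\theta\alpha(B)}$. This proves \eqref{eq-super}.

Multiply \eqref{eq-super} by $e^{\theta|B'|}$ and sum over $B'\subset B$. Since $\E\alpha(B)\le|B|L\rho_0/M$, the left side of \eqref{eq-moment} is at most
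$$
(2/M)^p\big(1+e^{\theta-L/(2M)}\big)^{|B|}\exp\big(e^\theta|B|L\rho_0/M\big).
$$
With $L=2M(\theta+1)$ and $\rho_0=e^{-\theta}/(4(\theta+1))$, this is at most $\beta^pe^{|B|}$. An inserted arrival multiplies the bound by at most $e^\theta$. So Proposition~\ref{prop-union} applies with an absolute $C_0$.
\end{proof}

\section{Subcritical case: proportional sharing, $\rho<1/5$}
\label{sec-fifth}

We combine two inequalities. The first bounds the total rate of falls by the queue lengths at the sources. The second bounds these queue lengths by the rate of falls along the routes. Let $\ell(f,n)$ be the link of queue $(f,n)$.

The function $\sum_f\sum_jU_{f,j}=\frac12\sum_{f,n}Q_{f,n}(Q_{f,n}-1)$ has drift
$$
\sum_f\lambda_fQ_{f,1}-\sum_\ell\mu_\ell(W_\ell-1)^+ .
$$
Since $Q_{f,1}=\sum_nD_{(f,n)}\le N_f+\sum_n(W_{\ell(f,n)}-1)^+$, the drift is at most
$$
\sum_f\lambda_fN_f-(1-\rho)\sum_\ell\mu_\ell(W_\ell-1)^+ .
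$$
By Foster's criterion the chain is positive recurrent, and all $W_\ell$, hence all queue lengths, have finite stationary means. The function is nonnegative and starts at $0$, so its mean drift in the stationary regime is nonnegative:
\begin{equation}\label{eq-energy}
\sum_\ell\mu_\ell\,\E(W_\ell(\infty)-1)^+\le\sum_f\lambda_f\,\E Q_{f,1}(\infty).
\end{equation}

\begin{lem}\label{lem-tasep}
If $\rho<1/4$, then for each flow $f$,
$$
(1-4\rho)\,\E Q_{f,1}(\infty)\le1+4\rho+\sum_n\E(W_{\ell(f,n)}(\infty)-1)^+ .
$$
\end{lem}

\begin{proof}
Omit the index $f$, and put $r=\lambda/\rho$. Whenever a queue of the flow is a leader, it is served at rate at least $\mu_\ell\lambda/\Lambda_\ell\ge r$. So we can construct the process with independent Poisson clocks $\Pi_n$, $n\in\Z$, of rate $r$, such that for $1\le n\le N$ a ring of $\Pi_n$ serves hop $n$ whenever this hop is a leader. The remaining service is driven by other clocks.

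Call level $j$ {\em blocked} if $Q_n\ge j>Q_{n+1}$ for some hop $n$ that is not a leader. Such a hop blocks $D_n\le W_{\ell(n)}-1$ levels. Hence
\begin{equation}\label{eq-blocked}
\sum_j\one\{j\mbox{ is blocked}\}\le\sum_n(W_{\ell(n)}-1)^+ .
\end{equation}

For each $j\ge1$ we run a TASEP $\xi^j\in\{0,1\}^\Z$, started from an independent Bernoulli$(1/2)$ configuration. Put
$$
Z^j_n=\sum_{i=1}^n(Q_i-j+1-\xi^j_i),\qquad Y^j=\max_{1\le n\le N}Z^j_n .
$$
The process $\xi^j$ is {\em running} when $Y^j\ge1$ and level $j$ is not blocked, and is frozen otherwise. While it is running, a ring of $\Pi_n$ moves a particle from $n$ to $n+1$ if $\xi^j_n=1$ and $\xi^j_{n+1}=0$.

All sites are frozen together, by a predictable rule. So, on the time scale of its running time $\Theta_j(t)$, the process $\xi^j$ is a stationary TASEP of density $1/2$ with jump rate $r$. Its flux satisfies the strong law of large numbers with limit $r/4$ (see \cite[Section 4]{St} and \cite[Chapter VIII]{Li}). Thus the number $I_j(t)$ of its jumps from $0$ to $1$ by time $t$ is $r\Theta_j(t)/4+o(t)$ almost surely.

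Consider how $(Y^j)^+$ changes. It starts at $0$. An arrival increases it by one if it finds $Y^j\ge0$, and otherwise does not change it. A jump of $\xi^j$ from $0$ to $1$ decreases it by one. A service cannot increase it.

The only other relevant event is a jump of $\xi^j$ from $n$ to $n+1$, $1\le n\le N$. This increases $Z^j_n$ by one, and could increase $Y^j$ only if $Z^j_n=Y^j\ge1$ just before it. Comparing $Z^j_n$ with its neighbors (with $Z^j_0=0$), we then have
$$
Q_n\ge j-1+\xi^j_n=j,\qquad Q_{n+1}\le j-1+\xi^j_{n+1}=j-1 ,
$$
the second inequality being trivial for $n=N$. As level $j$ is not blocked, hop $n$ is a leader. It is served at the same ring, and $Z_n^j$ does not change.

It follows that $I_j(t)$ is at most the number of arrivals by time $t$ that find $Y^j\ge0$. By the martingale strong law, this number is $\lambda\int_0^t\one\{Y^j\ge0\}\,ds+o(t)$. Since $4\lambda/r=4\rho$, we obtain
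$$
\int_0^t\big(\one\{Y^j\ge1\}-\one\{j\mbox{ is blocked}\}\big)ds\ \le\ \Theta_j(t)\ \le\ 4\rho\int_0^t\one\{Y^j\ge0\}\,ds+o(t).
$$
We sum this over $j\le J$, using two observations. First, $Y^{j'}\le Y^j-1$ whenever $j'\ge j+2$, so at most two levels have $Y^j=0$. Second, $Y^j\ge Q_1-j$, so $Y^j\ge1$ for $j\le Q_1-1$. Together with \eqref{eq-blocked}, this gives
$$
(1-4\rho)\int_0^t\min\{Q_1-1,J\}\,ds\le8\rho t+\int_0^t\sum_n(W_{\ell(n)}-1)^+ds+o(t).
$$
Divide by $t$, apply the ergodic theorem to $Q(\cdot)$, and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-3}]
Multiply the inequality of Lemma~\ref{lem-tasep} by $\lambda_f$ and sum over $f$. The last term becomes $\sum_\ell\Lambda_\ell\E(W_\ell(\infty)-1)^+$. By $\Lambda_\ell\le\rho\mu_\ell$ and \eqref{eq-energy}, it is at most $\rho\sum_f\lambda_f\E Q_{f,1}(\infty)$. All terms are finite, so
$$
(1-5\rho)\sum_f\lambda_f\E Q_{f,1}(\infty)\le(1+4\rho)\sum_f\lambda_f .\qedhere
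$$
\end{proof}

\section{Supercritical case: interference of large degree}
\label{sec-super}

\begin{proof}[Proof of Proposition~\ref{prop-star}]
Since $\lambda<1/2$, the network is stable under BP \cite{TE,DL}. Consider the stationary regime and a queue $v$ of flow $0$. BP serves $v$ only if $D_v$ is at least the total length of the $\Delta$ conflicting queues. In particular, a service with $D_v=1$ requires that at most one of them be nonempty.

These $\Delta$ queues are served at rates at most $1$, so they dominate independent $M/M/1$ queues of load $\lambda$. The probability that at most one is nonempty is therefore at most $(1+\lambda\Delta)(1-\lambda)^{\Delta-1}\le\lambda/2$. But the mean service rate of $v$ is $\lambda$. Hence $\pr\{D_v\ge2\}\ge\lambda/2$.

If $i<i'$ are hops of flow $0$ with differentials at least $2$, then $Q_i\ge Q_{i+1}+2\ge Q_{i'}+1$ by \eqref{eq-mono}. Using \eqref{eq-mono} once more, $Q_n$ is at least the number of hops $i\ge n$ with differential at least $2$. So $\E Q_{0,n}(\infty)\ge\lambda(N-n+1)/2$, which gives both claims.
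\end{proof}

\section{Remarks on routing and on the thresholds}
\label{sec-rem}

The assumption of fixed routes cannot simply be dropped. Take a single flow on a line, and let each unit link carry a customer in either direction, from the longer queue to the shorter one. Inequalities \eqref{eq-mono} are still preserved, so $D_n\ge-1$. In the stationary regime $\E D_n\ge\E\,\mathrm{sign}\,D_n=\lambda$, and therefore $\E Q_1(\infty)\ge\lambda N$ at every load $\lambda\in(0,1)$.

The thresholds $\lambda_0$ and $\rho_0$ produced by our proofs are very small, and we have not tried to optimize them. Theorem~\ref{th-3} has a realistic threshold, but it bounds an average over customers. We do not know whether it holds for each flow separately when flow rates are very different, or whether $1/5$ can be replaced by $1/4$. The latter would mean that the single line of \cite{St} has the lowest critical load among all networks without interference. Finally, Lemma~\ref{lem-flush} relies on the randomness of service times, so Theorem~\ref{th-1} makes no claim about deterministic service.

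\end{document}
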